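\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title[Paucity for polynomial products]{A short elementary proof of paucity\\ for polynomial products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\in\Z[T]$ have at least two distinct complex roots, and let $e$ be the largest multiplicity of a root. Wang and Xu proved that $P(x_1)\cdots P(x_k)=P(y_1)\cdots P(y_k)\ne0$ has $k!N^k+O(N^{k-1/(6e)+\ee})$ solutions in positive integers up to $N$. Their proof rests on the Bombieri--Pila theorem and on Huxley's bound for polynomial congruences. We give a short self-contained proof that uses neither. The deepest fact it needs is the divisor bound. It also improves the saving from $1/(6e)$ to $1/(e+1)$.
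\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P\in\Z[T]$ has degree $d$ and at least two distinct complex roots, and $e$ is the largest multiplicity of a root. Thus $1\le e\le d-1$. Let $A_k(N)$ be the number of solutions of
\begin{equation}\label{main}
P(x_1)\cdots P(x_k)=P(y_1)\cdots P(y_k)\ne0
\end{equation}
in integers $1\le x_i,y_i\le N$. A solution is \emph{trivial} if $(y_1,\dots,y_k)$ is a permutation of $(x_1,\dots,x_k)$.

\begin{theorem}
For all integers $k,N\ge1$ and all $\ee>0$,
\[
A_k(N)=k!\,N^k+O_{P,k,\ee}\bigl(N^{k-\frac1{e+1}+\ee}\bigr).
\]
\end{theorem}

\subsection*{Previous results}
The problem was raised by Najnudel \cite{Naj}, in connection with moments of random multiplicative functions. Klurman, Shkredov and Xu \cite[Proposition~1.4]{KSX} settled the case $k=2$, with error term $N^{5/3+\ee}$ for $d=2$ and $N^{2-1/(4d-2)+\ee}$ for $d>2$. Wang and Xu \cite[Theorem~1.1]{WX} settled all $k$, with error term $N^{k-1/(6e)+\ee}$. To my knowledge, theirs is the only earlier proof of the general statement.

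Besides the divisor bound, their proof has two external inputs. One is Huxley's bound \cite{Hux} for the number of roots of a polynomial congruence. The other is the Bombieri--Pila theorem \cite{BP}, applied to the irreducible components of the curves $bP(x)=aP(y)$. Later work on the related problem of square products, by Chinis and Shala \cite{CS}, de la Bret\`eche, Wang and Xu \cite{BWX}, and Pylaiev \cite{Pyl}, continues to rely on these two inputs.

\subsection*{What is new}
Since $1/(e+1)\ge 3/(6e)$, the theorem contains that of Wang and Xu and at least triples the saving in the exponent. For $P$ without repeated roots the error term is $N^{k-1/2+\ee}$. The main point, however, is that the proof is simpler.

\begin{enumerate}
\item \emph{No geometry of curves is needed.} If $\beta$ is the mean of the roots of $P$, a solution of $bP(x)=aP(y)$ makes $(x-\beta)/(y-\beta)$ a close rational approximation to $(a/b)^{1/d}$. There are few of these, because distinct fractions are well spaced (Lemma~\ref{pairs}). This replaces both the Bombieri--Pila theorem and the study of the factors of $bP(x)-aP(y)$.

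\item \emph{No theory of congruences to prime power moduli is needed.} An induction on the degree and one B\'ezout identity treat all moduli and all root multiplicities at once (Lemma~\ref{roots}). This replaces Huxley's theorem and the passage to the squarefree part of $P$.

\item \emph{The count has one cutoff instead of two.} Moreover, we obtain $b$ as a divisor of a number already chosen, instead of summing over it. Together with (1), this gives the better exponent.
\end{enumerate}

\subsection*{Ideas taken from elsewhere}
The outline of Section~\ref{count} follows \cite{WX}, which in turn shares ideas with \cite{PWX}: take the largest variable $y$, distribute $P(y)$ among the $P(x_i)$, and ask whether one $P(x_i)$ receives almost all of it. The expansion in Case~2 below is also from \cite{WX}. Lemma~\ref{roots} is a less explicit form of \cite[Proposition~2.2]{WX}, proved here from scratch. Descriptions of the roots modulo a prime power as a union of few progressions appear in \cite{Ste,BR}. The shift that removes the coefficient of $T^{d-1}$ is used in \cite{KSX}, and the spacing of fractions is a classical tool in Diophantine approximation.

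\section{Two lemmas}

We may assume that $N\ge2$. Implied constants depend only on $P$, $k$ and $\ee$, and $U\lesssim V$ means that $U\ll N^\ee V$ for every $\ee>0$. We use two standard facts.

\smallskip
\noindent\emph{Splitting.} If a positive integer $u$ divides a product of integers $m_1\cdots m_r$, then $u=u_1\cdots u_r$ with positive integers $u_i\mid m_i$. (Take $u_1=\gcd(u,m_1)$ and continue with $u/u_1$.)

\smallskip
\noindent\emph{The divisor bound.} The number of positive divisors of $n\ge1$ satisfies $\tau(n)\ll n^\ee$. Hence a nonzero integer of size $O(N^{dk})$ can be written as a product of at most $k$ integers in $\lesssim1$ ways.

\smallskip
Replacing $P$ by $-P$ if necessary, we assume that its leading coefficient is positive. Let $\beta\in\Q$ be the mean of its roots, counted with multiplicity. Fix an integer $n_0>2|\beta|$ such that $P$ is positive and strictly increasing on $[n_0,\infty)$. For $y\ge n_0$ we then have $P(y)\asymp y^d$ and $y/2<y-\beta<3y/2$.

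\begin{lemma}\label{roots}
For integers $u,Y\ge1$,
\[
\#\{1\le x\le Y: u\mid P(x)\}\ll\tau(u)^d\,\bigl(1+Yu^{-1/e}\bigr).
\]
\end{lemma}

\begin{proof}
For nonzero $F\in\Z[T]$ put $Z(F,u)=\{x\in\Z:u\mid F(x)\}$. We claim that this set is a union of at most $\tau(u)^{\deg F}$ residue classes, to various moduli. This is clear if $F$ is constant or the set is empty. Otherwise pick $a\in Z(F,u)$ and write $F(T)=F(a)+(T-a)G(T)$ with $G\in\Z[T]$. By splitting,
\[
Z(F,u)=\bigcup_{vw=u}\bigl((a+v\Z)\cap Z(G,w)\bigr).
\]
Two residue classes meet in a residue class or not at all, so the claim follows by induction on the degree.

It remains to show that any class $r+h\Z\subseteq Z(P,u)$, with $h\ge1$, has $h\gg u^{1/e}$. The polynomial
\[
\frac{P(r+hT)}{u}=\sum_{j=0}^d\frac{h^jP^{(j)}(r)}{j!\,u}\,T^j
\]
takes integer values on $\Z$. It is therefore an integer combination of $\binom T0,\dots,\binom Td$, and $d!$ times it has integer coefficients. In particular $u\mid d!\,h^eP^{(j)}(r)$ for $0\le j\le e$. Now $P,P',\dots,P^{(e)}$ have no common complex root, so $\sum_{j=0}^eB_jP^{(j)}=D$ for some $B_j\in\Z[T]$ and some integer $D\ge1$ depending only on $P$. Evaluating at $r$ gives $u\mid d!\,D\,h^e$, as required.
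\end{proof}

\begin{lemma}\label{pairs}
For each integer $b\ge1$, there are $O(b\log N)$ pairs of integers $n_0\le x<y\le N$ with $P(y)\mid bP(x)$.
\end{lemma}

\begin{proof}
It suffices to show that each range $Y\le y<2Y$, with $Y\ge1$, contributes $O(b)$ pairs. Write $P(\beta+T)=\sum_{j=0}^d c_jT^j$. Then $c_{d-1}=0$ by the choice of $\beta$. At least two of the $c_j$ are nonzero, since $P$ has two distinct roots.

Each pair satisfies $bP(x)=aP(y)$ for some integer $1\le a<b$. Fix $a$, and put $s=(x-\beta)/(y-\beta)\in(0,1)$. The equation becomes
\begin{equation}\label{slope}
\sum_{j=0}^d c_j\Bigl(s^j-\frac ab\Bigr)(y-\beta)^j=0.
\end{equation}
For a given $s$, the equality $s^j=a/b$ holds for at most one $j$, so the left side is a nonzero polynomial in $y$. Hence each value of $s$ comes from at most $d$ pairs.

Next put $\theta=(a/b)^{1/d}<1$ and divide \eqref{slope} by $c_d(y-\beta)^d$. Since $c_{d-1}=0$ and $|s^j-a/b|\le1$ for all $j$, we get
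\[
\theta^{d-1}|s-\theta|\le|s^d-\theta^d|\ll Y^{-2}.
\]
As $\beta$ is a fixed rational number, $s$ is a fraction with denominator $O(Y)$, so distinct values of $s$ differ by $\gg Y^{-2}$. Thus $s$ takes $O(\theta^{1-d})$ values. Summing over $a$, the number of pairs is
\[
\ll\sum_{1\le a<b}(b/a)^{1-1/d}\ll b.\qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{count}

Put $\delta=1/(e+1)$.

\begin{proposition}\label{divides}
The number of integer tuples $(x_1,\dots,x_k,y)$ with $n_0\le x_i<y\le N$ for all $i$ and $P(y)\mid P(x_1)\cdots P(x_k)$ is $\lesssim N^{k-\delta}$.
\end{proposition}

\begin{proof}
For $k=1$ there are none, because $0<P(x_1)<P(y)$. Let $k\ge2$ and put $L=N^{1-\delta}=N^{e\delta}$. For each tuple, split $P(y)=u_1\cdots u_k$ with $u_i\mid P(x_i)$, and put $b_i=P(y)/u_i$.

\smallskip
\emph{Case 1: $b_i\le L$ for some $i$.} We have
\[
b_i\ \Big|\ \prod_{j\ne i}P(x_j)\qquad\text{and}\qquad P(y)\mid b_iP(x_i).
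\]
Choose $i$ and the $x_j$ with $j\ne i$, in $O(N^{k-1})$ ways. Then there are $\lesssim1$ choices for $b_i$ by the divisor bound. For each of them there are $\lesssim L$ choices for $(x_i,y)$ by Lemma~\ref{pairs}. The total is $\lesssim N^{k-1}L=N^{k-\delta}$.

\smallskip
\emph{Case 2: $b_i>L$ for all $i$.} Choose $y$ and the factorization $P(y)=u_1\cdots u_k$, in $\lesssim N$ ways. By Lemma~\ref{roots} and the divisor bound, the number of choices for $(x_1,\dots,x_k)$ is then
\[
\lesssim\prod_{i=1}^k\Bigl(1+\frac{y}{u_i^{1/e}}\Bigr)
\ll\frac{y^k}{P(y)^{1/e}}+\sum_{i=1}^k\frac{y^{k-1}}{b_i^{1/e}}+y^{k-2},
\]
as one sees by expanding the product. Since $d\ge e+1$ and $k\ge2$, the first term is $\ll y^{k-1-1/e}\le N^{k-1-\delta}$. Since $b_i^{1/e}>N^\delta$, each of the other terms is also at most $N^{k-1-\delta}$. The total is again $\lesssim N^{k-\delta}$.
\end{proof}

\begin{proof}[Proof of the theorem]
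The polynomial $P$ takes each value at most $d$ times. So, by the divisor bound, once the variables on one side of \eqref{main} are fixed, there are $\lesssim1$ choices for the other side. In particular, only $\lesssim N^{k-1}$ solutions have a variable smaller than $n_0$, and we discard them. Of the remaining solutions, $k!N^k+O(N^{k-1})$ are trivial.

In a nontrivial solution, delete equal pairs $x_i=y_j$ one at a time until none is left. This leaves a solution with $m$ variables on each side, for some $1\le m\le k$, in which no integer occurs as a variable on both sides. At the cost of a factor $2$, suppose that its largest variable $y$ is on the right. Then the $m$ variables on the left, together with $y$, form a tuple counted by Proposition~\ref{divides} with $m$ in place of $k$.

There are $\lesssim N^{m-\delta}$ such tuples, $\lesssim1$ ways to complete the right side, and $O(N^{k-m})$ ways to restore the positions and values of the deleted pairs. Summing over $m$, the number of nontrivial solutions is $\lesssim N^{k-\delta}$.
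\end{proof}

\end{document}
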